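# Sharp conformal approximation for the continuous Procrustes distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipman, Al-Aifari and Daubechies proved that an area-preserving map between disk-type surfaces with Procrustes energy $\varepsilon$ is within $O(\varepsilon^{1/4})$ of a conformal map, provided the map obeys an a priori $C^2$ bound. For surfaces of bounded geometry we obtain the optimal rate $\varepsilon^{2/3}$. We prove the same rate for the global optimum with no regularity assumption on it, and the optimal linear rate in $L^2$ for every area-preserving map. We also prove that their algorithm, conformal search followed by Moser's flow, approximates the distance within a constant factor.

## 1. Introduction

Let $S,S'\subset\mathbb R^3$ be smooth embedded closed disks of unit area, with area measures $\mu,\mu'$. For a map $\mathcal C:S\to S'$ put
$$d_P(\mathcal C)=\min_R\|\mathcal C-R\|_{L^2(\mu)},$$
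where $R$ ranges over the isometries of $\mathbb R^3$. The *continuous Procrustes distance* $\mathbf D=\mathbf D(S,S')$ is the infimum of $d_P$ over area-preserving diffeomorphisms. A *conformal map* will mean a conformal or anticonformal diffeomorphism, and $\mathbb D$ is the closed unit disk.

### Previous results

The main theorem of Lipman, Al-Aifari and Daubechies [1, Theorems 3.5 and 3.10] has the following hypotheses.

**(H)** The principal curvatures of $S,S'$ are bounded by $\kappa$. At each point the exponential map is defined and injective on a sector of fixed radius and aperture (the *cone condition*). The map $\mathcal C$ is an area- and orientation-preserving diffeomorphism with first and second differentials bounded by $M$, and $d_P(\mathcal C)\le\varepsilon$. The uniformizations $\Psi:S\to\mathbb D$ and $\Psi':S'\to\mathbb D$ are normalized so that $f=\Psi'\circ\mathcal C\circ\Psi^{-1}$ fixes $0$ and $1$.

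The conclusion is that $\mathcal C$ has conformal distortion $1+O(\varepsilon^{1/4})$ and that $\|f-\mathrm{id}\|_\infty=O(\varepsilon^{1/4})$. The survey [2] still refers to [1] for this approximation, and I know of no later improvement.

The bound $M$ is assumed in [1] and is not proved for minimizing maps, so the theorem gives only conditional information about the global optimum. The algorithm of [1] finds a conformal $F$ minimizing $d_P$ and corrects it by Moser's flow to an area-preserving map $\Pr(F)$, recalled in §5. The authors expect, but do not prove, that the result is a good approximation.

General optimal transport estimates bound the maximal displacement in dimension two by the square root of the Wasserstein distance [3]. For flat domains there is also a $C^{1,\alpha}$ perturbation theory [4, 5]. These results do not concern conformal maps.

### New results

Let $\mathcal S(\Lambda)$ be the class of unit-area surfaces $S=\Xi(\mathbb D)$ with $\Xi$ smooth and
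$$|D\Xi|,\ |D^2\Xi|\le\Lambda,\qquad |\Xi(z)-\Xi(w)|\ge|z-w|/\Lambda .$$
This bounds the curvatures of $S$ and $\partial S$ and quantifies embeddedness. Every smooth embedded disk of unit area lies in some $\mathcal S(\Lambda)$.

An *optimal pair* $(R,\Gamma)$ is a minimizer of $\int|y-Rx|^2\,d\Gamma(x,y)$ over isometries $R$ and couplings $\Gamma$ of $\mu,\mu'$. Optimal pairs exist by compactness. By Lemma 9, the minimum equals $\mathbf D^2$, and the optimal pairs are exactly the weak limits of minimizing sequences for $\mathbf D$. In particular, any minimizing diffeomorphism gives an optimal pair.

**Theorem A (no regularity assumed of the maps).** *Let $S,S'\in\mathcal S(\Lambda)$. The following hold with $C=C(\Lambda)$.*

1. *For every measure-preserving $\mathcal C:S\to S'$ there is a conformal $F:S\to S'$ with $\|\mathcal C-F\|_{L^2}\le C\,d_P(\mathcal C)$.*
2. *For every optimal pair $(R,\Gamma)$ there is a conformal $F$ with*
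$$\sup_{(x,y)\in\operatorname{spt}\Gamma}|y-F(x)|\le C\,\mathbf D^{2/3},\qquad \|y-F(x)\|_{L^2(\Gamma)}\le C\,\mathbf D .$$
3. *Every conformal $F$ satisfies $\mathbf D\le d_P(\Pr F)\le C\,d_P(F)$, and $\inf_{F\text{ conformal}}d_P(F)\le C\,\mathbf D$.*

By part 3, the three-parameter conformal search determines $\mathbf D$ up to a constant factor, and its Moser correction is optimal up to a constant factor.

**Theorem B (the setting of [1]).** *Assume* (H).

1. *The conformal distortion of $\mathcal C$ is at most $1+C\varepsilon^{1/3}$, and $\|f-\mathrm{id}\|_\infty\le C\varepsilon^{1/3}$. Here $C$ depends only on the constants in* (H), *and not on $\Psi$.*
2. *If also $S,S'\in\mathcal S(\Lambda)$, there is a conformal $F$ with $\|\mathcal C-F\|_\infty\le C(\Lambda,M)\,\varepsilon^{2/3}$. If moreover $\operatorname{dist}(\Psi^{-1}(0),\partial S)\ge r_0$, then $\|f-\mathrm{id}\|_\infty\le C(\Lambda,M,r_0)\,\varepsilon^{2/3}$.*

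**Theorem C.** *None of the exponents in Theorem A(1), Theorem A(2) or Theorem B can be increased, even for planar surfaces.*

The constants are not explicit, and we do not claim that $\mathbf D$ is attained by a diffeomorphism. Theorem A(3) concerns the exact algorithm, without the discretization and spline preprocessing of [1].

## 2. Conventions and standard tools

Constants $c,C$ and $O(\cdot)$ depend only on $\Lambda$ unless stated otherwise. A term $o(1)$ tends to zero with the small parameter, uniformly over the class. On $S\in\mathcal S(\Lambda)$, intrinsic and Euclidean distances are comparable, and $\mu(B(x,r))\ge cr^2$ for $x\in S$ and $r\le C$. We write $W=W_2(\mu,\mu')$ for the quadratic Wasserstein distance in $\mathbb R^3$.

We use the Gagliardo–Nirenberg inequalities on $\mathbb D$:
$$\|u\|_{W^{1,4}}^2\le C\|u\|_2\|u\|_{C^2},\qquad \|Du\|_\infty\le C\|u\|_2^{1/3}\|u\|_{C^2}^{2/3},\qquad \|u\|_\infty\le C\|u\|_2^{1/3}\|u\|_{W^{1,4}}^{2/3}.\tag{1}$$
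Call $u$ **$\varepsilon$-small** if $\|u\|_2\le C\varepsilon$ and $\|u\|_{W^{1,4}}\le C\varepsilon^{1/2}$. Such a function satisfies
$$\|u\|_\infty\le C\varepsilon^{2/3},\qquad \|u\|_4\le C\varepsilon^{5/6}.\tag{2}$$
By (1), a function that is bounded in $C^2$ and has $\|u\|_2\le C\varepsilon$ is $\varepsilon$-small. Smallness is preserved by bi-Lipschitz changes of variable and by multiplication by functions bounded in $W^{1,4}$. Such multiplication is also bounded on $H^1(\mathbb D)$.

On the circle we use the $H^{-1/2}$ norm
$$\|b\|_{-1/2}=\sup\Big\{\Big|\int_{\partial\mathbb D}b\varphi\,d\theta\Big|:\ \|\varphi\|_{H^1(\mathbb D)}\le1\Big\}.$$

Besides standard linear elliptic estimates, we use the following two facts.

**(L)** (Loeper [6].) If $f_0,f_1\le K$ are compactly supported probability densities on $\mathbb R^2$, then $|\int\varphi(f_0-f_1)|\le K^{1/2}\|\nabla\varphi\|_2\,W_2(f_0,f_1)$ for all $\varphi\in H^1(\mathbb R^2)$.

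**(Q)** ([7]; see also [1, Theorem 3.9].) A $K$-quasiconformal self-homeomorphism $f$ of $\mathbb D$ fixing $0$ satisfies $|f(z)-f(w)|\le16|z-w|^{1/K}$. If it preserves orientation and also fixes $1$, then $\|f-\mathrm{id}\|_\infty\le C\|f_{\bar z}/f_z\|_\infty$.

Let $\mathfrak m=\{a+itz-\bar az^2: a\in\mathbb C,\ t\in\mathbb R\}$ be the space of infinitesimal Möbius automorphisms of $\mathbb D$.

**Lemma 1.** *For every smooth $\zeta:\mathbb D\to\mathbb C$ there is $k\in\mathfrak m$ with*
$$\|\zeta-k\|_2\le C\big(\|\zeta_{\bar z}\|_2+\|\operatorname{Re}\bar z\zeta\|_{-1/2}\big),$$
$$\|\zeta-k\|_{W^{1,4}}\le C\big(\|\zeta_{\bar z}\|_4+\|\operatorname{Re}\bar z\zeta\|_{W^{3/4,4}(\partial\mathbb D)}\big).$$

*Proof.* The Cauchy transform $\zeta_1$ of $\zeta_{\bar z}1_{\mathbb D}$ satisfies $\|\zeta_1\|_{W^{1,p}(\mathbb D)}\le C\|\zeta_{\bar z}\|_p$ for $p=2,4$. Let $\zeta_2$ be $z$ times the Schwarz integral of $\operatorname{Re}\bar z(\zeta-\zeta_1)$. The Schwarz integral is bounded from $H^{-1/2}$ to $L^2(\mathbb D)$, and from the trace space $W^{3/4,4}$ to $W^{1,4}(\mathbb D)$. The function $k=\zeta-\zeta_1-\zeta_2$ is holomorphic with $\operatorname{Re}\bar zk=0$ on the circle. Comparing Fourier coefficients gives $k\in\mathfrak m$. ∎

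## 3. Charts and projections

A **good chart** is a conformal map $X:\mathbb D\to S$ with $\operatorname{dist}(X(0),\partial S)\ge c$. It is classical that $X$ is smooth up to the boundary. Write $DX^TDX=\rho I$.

**Lemma 2.** *A good chart is $C$-bi-Lipschitz and satisfies $\|D^2X\|_4\le C$. In particular, $DX$ is bounded in $C^{0,1/2}$.*

*Proof.* By (Q), $\Xi^{-1}X$ and its inverse are uniformly Hölder when $X(0)=\Xi(0)$. Other good charts therefore differ from such a chart by automorphisms in a fixed compact set, and it suffices to treat this case. The Hölder bound gives, for some $\alpha=\alpha(\Lambda)>0$,
$$\int_{B(z,r)\cap\mathbb D}\rho+\int_{B(z,r)\cap\partial\mathbb D}\rho^{1/2}\le Cr^\alpha .$$
The function $\sigma=\frac12\log\rho$ solves $-\Delta\sigma=K\rho$ with $\partial_r\sigma=k_g\rho^{1/2}-1$ on the circle. The Gauss curvature $K$ and the geodesic curvature $k_g$ are bounded.

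The Neumann function $-\frac1{2\pi}\log(|z-w||1-z\bar w|)$ is $O(\log(4/|z-w|))$, and its gradient is $O(1/|z-w|)$. The representation formula and the last display give $\operatorname{osc}\sigma\le C$. Since $\int\rho=1$, we get $c\le\rho\le C$, so $X$ is bi-Lipschitz. The gradient bound now gives $|\nabla\sigma|\le C\log\frac2{1-|z|}$. Finally, $|D^2X|\le C(1+|\nabla\sigma|)$ by the Gauss formula. ∎

Extend the dot product complex-bilinearly, and let $n$ be the unit normal. Then $X_z\cdot X_z=0$ and $X_z\cdot X_{\bar z}=\rho/2$. Both $X_{z\bar z}$ and $X_{\bar z\bar z}-(\rho_{\bar z}/\rho)X_{\bar z}$ are bounded multiples of $n$. For $U:\mathbb D\to\mathbb R^3$, the tangential part of $U$ has complex coordinate $\xi_U=2U\cdot X_{\bar z}/\rho$. Consequently
$$(\xi_U)_{\bar z}=\frac{2U_{\bar z}\cdot X_{\bar z}}\rho+O(|U|),\qquad(\rho\xi_U)_z=2U_z\cdot X_{\bar z}+O(|U|).\tag{3}$$

Extend $\Xi$ smoothly, with a uniform $C^2$ bound, to a disk of radius $1+c$. For small $c$ it remains bi-Lipschitz; call its image $\hat S$. On a neighborhood of $S$ of uniform size, the nearest-point projection $P$ onto $\hat S$ and the signed distance $d$ are smooth, and
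$$y=Py+d(y)\,n(Py),\qquad \nabla d=n\circ P,\qquad |D^2d|\le C,\qquad DP(y)=\Pi_{Py}+O(|d(y)|).\tag{4}$$
Here $\Pi_x$ is the orthogonal projection onto $T_x\hat S$.

**Lemma 3.** *Suppose $\|\operatorname{dist}(\cdot,S)\|_{L^2(\mu')}\le\varepsilon$, with $\varepsilon$ sufficiently small. Then $S'$ lies in this neighborhood, $h=d|_{S'}$ is $\varepsilon$-small, and $\|h\|_{C^1}=o(1)$. For unit tangent vectors $e$ of $S'$,*
$$|DP\,e|^2=1+O(q),\qquad q:=|h|+|\nabla h|^2,\qquad\|q\|_2\le C\varepsilon .$$

*Proof.* The distance to $S$ is 1-Lipschitz, so the lower area bound makes it $O(\varepsilon^{1/2})$ on $S'$. We have $\|h\|_2\le\varepsilon$, and $h\circ\Xi'$ is bounded in $C^2$, where $\Xi'$ parametrizes $S'$. Apply (1). Finally, (4) gives $|DP\,e|^2=1-(\nabla h\cdot e)^2+O(|h|)$. ∎

## 4. From transport to a conformal map

In this section $W$ is positive and sufficiently small. (If $W=0$, then $S=S'$.) Lemma 3 applies with $\varepsilon=W$.

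**Proposition 4.** *There is a diffeomorphism $G:S\to S'$ such that $u=G-\mathrm{id}$ is $W$-small, $\|Du\|_\infty=o(1)$, and*
$$\Big|\int_{\partial S}\varphi\,u\cdot\nu\,ds\Big|\le CW\|\varphi\|_{H^1(S)}\quad\text{for all }\varphi,\tag{5}$$
*where $\nu$ is the outward conormal.*

*Proof.* **Step 1: projection to the plane.** Put $p=\Xi^{-1}\circ P$. We claim that $p$ maps $S'$ diffeomorphically onto a domain
$$\Omega=\{re^{i\theta}:0\le r\le1+b(\theta)\},\qquad\|b\|_{C^1}=o(1).$$

Take any sequence of pairs with $W_j\to0$. After translating and passing to a subsequence, the extended $\Xi_j$ and the $\Xi_j'$ converge in $C^1$ to embeddings $\Xi_\infty,\Xi'_\infty$. The limiting area measures agree, so $f_\infty=\Xi_\infty^{-1}\Xi'_\infty$ is a $C^1$ diffeomorphism of $\mathbb D$.

By Lemma 3 and (4), $P_j\Xi_j'-\Xi'_j\to0$ in $C^1$. Hence $p_j\Xi'_jf_\infty^{-1}\to\mathrm{id}$ in $C^1(\mathbb D)$. A map $C^1$-close to the identity embeds $\mathbb D$, and its boundary curve is a $C^1$-small radial graph. This proves the claim.

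**Step 2: $b$ is almost bounded in $C^2$.** Let $\gamma(s)=p(\Xi'(e^{is}))$, and write $A^+=(A^TA)^{-1}A^T$. By (4),
$$\gamma'(s)=D\Xi(\gamma(s))^+\,\partial_s\Xi'(e^{is})+O(\|h\|_\infty).$$
The first term is uniformly Lipschitz, and $\|h\|_\infty\le CW^{1/2}$. At $\theta=\arg\gamma(s)$ we have $b'=|\gamma|\operatorname{Re}(\gamma'/\gamma)/\operatorname{Im}(\gamma'/\gamma)$, and the denominator is bounded away from zero. Thus
$$|b'(\theta_1)-b'(\theta_2)|\le C\big(|\theta_1-\theta_2|+W^{1/2}\big).$$
Mollifying at scale $W^{1/2}$ with an even kernel gives $b=b_1+b_2$, where
$$\|b_1\|_{C^2}\le C,\qquad\|b_2\|_\infty\le CW,\qquad\|b_2'\|_\infty\le CW^{1/2}.\tag{6}$$

**Step 3: $\|b_1\|_{-1/2}\le CW$.** Let $J$ be the area element of $\Xi$. It is Lipschitz and bounded below. The densities of $p_\#\mu$ and $p_\#\mu'$ are $J1_{\mathbb D}$ and $J(1+O(q))1_\Omega$, with $q$ transferred to $\Omega$. Their Wasserstein distance is at most $CW$, because $p$ is Lipschitz.

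Extend $\varphi\in H^1(\mathbb D)$ boundedly to an $H^1$ function compactly supported in the larger disk. Applying (L) to $\varphi/J$ and using $\|q\|_2\le CW$, we get
$$\Big|\int_0^{2\pi}\!\!\int_1^{1+b(\theta)}\varphi\,r\,dr\,d\theta\Big|\le CW\|\varphi\|_{H^1}.$$
By Cauchy–Schwarz, first in $r$ and then in $\theta$, this integral differs from $\int_{\partial\mathbb D}b\varphi\,d\theta$ by at most $C\|b\|_3^{3/2}\|\varphi\|_{H^1}$. So $B=\|b_1\|_{-1/2}$ satisfies $B\le CW+C\|b_1\|_3^{3/2}$.

Sobolev embedding and interpolation on the circle give
$$\|b_1\|_3\le C\|b_1\|_{H^{1/6}}\le CB^{11/15}\|b_1\|_{H^2}^{4/15}.$$
Hence $B\le CW+CB^{11/10}$. Since $B=o(1)$, we conclude that $B\le CW$.

**Step 4: construction of $G$.** Fix $\lambda\in C_c^\infty(\mathbb R)$ with integral $1$, and a cutoff $\chi$ equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. Set
$$Eb(re^{i\theta})=\chi(r)\int b(\theta+(1-r)t)\lambda(t)\,dt.$$
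The operator $E$ is bounded from $C^j(\partial\mathbb D)$ to $C^j(\mathbb D)$ for $j=0,1,2$. It is also bounded from $H^{-1/2}$ to $L^2(\mathbb D)$, by Plancherel and the bound $\int_0^1|\hat\lambda(ms)|^2ds\le C/(1+|m|)$. By (1), (6) and Step 3, $Eb$ is $W$-small. Also $\|Eb\|_{C^1}=o(1)$.

Therefore $H(z)=(1+Eb(z))z$ is a diffeomorphism from $\mathbb D$ onto $\Omega$. Define $G=(p|_{S'})^{-1}\circ H\circ\Xi^{-1}$, which is uniformly bi-Lipschitz. For $x=\Xi(z)$,
$$u(x)=\big[\Xi(Hz)-\Xi(z)\big]+h(Gx)\,n(\Xi(Hz)).$$
The bracket is $O(|Eb|)$ and its derivative is $O(|Eb|+|\nabla Eb|)$. With Lemma 3, this shows that $u$ is $W$-small and $\|Du\|_\infty=o(1)$.

On the boundary, Taylor's formula and (2) give
$$u\cdot\nu\,ds=\big(Jb+O(b^2+|b||h\circ G|)\big)d\theta=\big(Jb+O(W^{4/3})\big)d\theta .$$
Since $\|b\|_{-1/2}\le CW$, this proves (5). ∎

**Proposition 5.** *There are good charts $X$ of $S$ and $Y$ of $S'$ such that $Y-X$ is $W$-small. Hence the conformal map $F=Y\circ X^{-1}$ is $C$-bi-Lipschitz and*
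$$\|F-\mathrm{id}\|_2\le CW,\qquad\|F-\mathrm{id}\|_\infty\le CW^{2/3}.$$

*Proof.* Fix a good chart $X$, and put $U=u\circ X$, $\xi=\xi_U$ and $Z=G\circ X=X+U$. Choose a conformal $Y_0:\mathbb D\to S'$ such that $f=Y_0^{-1}\circ Z$ preserves orientation and fixes $0$ and $1$. It is good because $G$ is bi-Lipschitz.

For $\beta=f_{\bar z}/f_z$, the chain rule gives
$$\frac{\beta}{1+|\beta|^2}=\frac{Z_{\bar z}\cdot Z_{\bar z}}{2Z_z\cdot Z_{\bar z}}=\frac{2U_{\bar z}\cdot X_{\bar z}}{\rho}+O(|DU|^2).$$
Since $|\beta|<1$, this and (3) yield
$$|\beta|\le C|DU|,\qquad\beta=\xi_{\bar z}+O(|U|+|DU|^2).\tag{7}$$
The function $g=f-z$ satisfies
$$g_{\bar z}=\beta(1+g_z)\ \text{ in }\mathbb D,\qquad\operatorname{Re}\bar zg=-\tfrac12|g|^2\ \text{ on }\partial\mathbb D,\tag{8}$$
and $\|g\|_\infty=o(1)$ by (Q).

The second estimate of Lemma 1 gives $k_0\in\mathfrak m$ with
$$\|g-k_0\|_{W^{1,4}}\le CW^{1/2}+o(1)\|g\|_{W^{1,4}}.$$
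An element of $\mathfrak m$ is determined by its values at $0$ and $1$, where $g$ vanishes. Hence $\|k_0\|\le C\|g-k_0\|_\infty$ in any fixed norm on $\mathfrak m$. Absorbing the $o(1)$ term gives $\|g\|_{W^{1,4}}\le CW^{1/2}$.

Now (7) and (8) give
$$\|(g-\xi)_{\bar z}\|_2\le C\big(\|U\|_2+\|DU\|_4^2+\|DU\|_4\|Dg\|_4\big)\le CW.$$
On the circle, $\operatorname{Re}(\bar z\xi)\,d\theta=\rho^{-1}u\cdot\nu\,ds$. So (5) and the bound $\|g\|_\infty^2\le CW$ give $\|\operatorname{Re}\bar z(g-\xi)\|_{-1/2}\le CW$. By the first estimate of Lemma 1 and $\|\xi\|_2\le CW$, there is $k\in\mathfrak m$ with $\|g-k\|_2\le CW$. In particular $\|k\|\le CW^{1/2}$.

The time-one flow of $-k$ is a Möbius automorphism $m$ with $m=z-k+O(W)$ and $m'=1+O(W^{1/2})$. Put $\tilde f=m\circ f$. Then $\tilde g=\tilde f-z$ equals $g-k+O(W)$, and $|D\tilde g|\le C(W^{1/2}+|Dg|)$. So $\tilde g$ is $W$-small.

The chart $Y=Y_0\circ m^{-1}$ is good, and $Y-X=(Y-Y\circ\tilde f)+U$. By Lemma 2,
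$$|Y-Y\circ\tilde f|\le C|\tilde g|,\qquad|D(Y-Y\circ\tilde f)|\le C\big(|\tilde g|^{1/2}+|D\tilde g|\big).$$
Since $\||\tilde g|^{1/2}\|_4=\|\tilde g\|_2^{1/2}$, the difference $Y-X$ is $W$-small. ∎

## 5. From a conformal map to transport

Let $X,Y$ be conformal charts of $S,S'$ with area densities $\rho_0,\rho_1$, and put $V=Y-X$. The next lemma says that conformality lets the $L^2$ norm of $V$ control the area defect linearly.

**Lemma 6.** *If $X,Y$ are good and $\varepsilon=\|V\|_2$ is sufficiently small, then*
$$\Big|\int_{\mathbb D}\varphi(\rho_1-\rho_0)\Big|\le C\varepsilon\|\varphi\|_{H^1}\qquad\text{for all }\varphi\in H^1(\mathbb D).$$

*Proof.* Since $V$ is bounded in $C^{1,1/2}$, we have $\|V\|_{C^1}=o(1)$. Write
$$Y_z=a_1X_z+a_2X_{\bar z}+a_3\,n(X).$$
Then $a_1=1+o(1)$, and $a_1$ is bounded in $W^{1,4}$.

Lemma 3 applies with parameter $C\varepsilon$. By (4), $a_3=(h\circ Y)_z+O(|V|)$. As $\|V\|_4^2\le\|V\|_\infty\|V\|_2$, it follows that $\|a_3\|_4^2\le C\varepsilon$. Conformality of $Y$ reads $\rho_0a_1a_2+a_3^2=0$, so $\|a_2\|_2\le C\varepsilon$.

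For $\xi=\xi_V$, the identities (3) become
$$\xi_{\bar z}=\bar a_2+O(|V|),\qquad(\rho_0\xi)_z=\rho_0(a_1-1)+O(|V|).$$
Thus $\|\xi\|_2+\|\xi_{\bar z}\|_2\le C\varepsilon$. Since $\rho_1=\rho_0(|a_1|^2+|a_2|^2)+2|a_3|^2$, we also get
$$\rho_1-\rho_0=\operatorname{Re}\big[(\bar a_1+1)(\rho_0\xi)_z\big]+O(|V|+|a_3|^2).$$
The remainder is $O(\varepsilon)$ in $L^2$.

For real $\varphi$ put $\varphi_1=(\bar a_1+1)\varphi$, so that $\|\varphi_1\|_{H^1}\le C\|\varphi\|_{H^1}$. Two applications of Green's formula give
$$\int_{\mathbb D}\varphi_1(\rho_0\xi)_z+\int_{\mathbb D}(\varphi_1)_z\,\rho_0\xi=\frac12\int_{\partial\mathbb D}\bar z\varphi_1\rho_0\xi\,d\theta=\int_{\mathbb D}(\bar z^2\varphi_1\rho_0\xi)_{\bar z}.$$
The second and the last integrals are bounded by $C\|\varphi\|_{H^1}(\|\xi\|_2+\|\xi_{\bar z}\|_2)$. Hence so is the first. ∎

We recall Moser's construction [8]. Put $\rho_t=(1-t)\rho_0+t\rho_1$. Let $j$ be a smooth vector field with
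$$\operatorname{div}j=\rho_0-\rho_1\ \text{ in }\mathbb D,\qquad j\cdot z=0\ \text{ on }\partial\mathbb D.\tag{9}$$
By the continuity equation, the flow $\Phi_t$ of $v_t=j/\rho_t$ pushes $\rho_0$ to $\rho_t$. So
$$T_j=Y\circ\Phi_1\circ X^{-1}$$
is an area-preserving diffeomorphism. For good charts, composition with $\Phi_t$ is uniformly bounded on every $L^p$. Hence, with $F=Y\circ X^{-1}$,
$$\|T_j-F\|_p\le C\|j\|_p\qquad(1\le p\le\infty).\tag{10}$$

The map $\Pr(F)$ of [1, §4.2] is $T_{\nabla a}$, where $\Delta a=\rho_0-\rho_1$ and $\partial_ra=0$ on the circle. By conformal invariance it does not depend on the choice of $X$, given that $Y=F\circ X$.

**Proposition 7.** *If $F$ is conformal and $\varepsilon=\|F-\mathrm{id}\|_2$ is sufficiently small, then*
$$W\le\|\Pr(F)-\mathrm{id}\|_2\le C\varepsilon.$$

*Proof.* Take a good chart $X$. Write $Y=F\circ X=Y_0\circ m$, with $Y_0$ good and $m$ a conformal self-map of $\mathbb D$. The mean value property gives $\|m-m(0)\|_2^2\le\pi(1-|m(0)|^2)$. If $|m(0)|$ were close to $1$, then $Y$, and therefore $X$, would be $L^2$-close to a constant. This is impossible because $X$ is bi-Lipschitz. So $Y$ is good.

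Normalize $\int a=0$. Lemma 6 and the Poincaré inequality give $\|\nabla a\|_2^2=\int a(\rho_1-\rho_0)\le C\varepsilon\|\nabla a\|_2$. Now apply (10). ∎

## 6. The uniform estimate for optimal couplings

**Proposition 8.** *If $W$ is sufficiently small, every $W_2$-optimal coupling $\Gamma$ of $\mu,\mu'$ satisfies $|y-x|\le CW^{2/3}$ on its support.*

We build an area-preserving map whose tangential displacement is a gradient up to an error $W^{4/3}$. We then show that $\Gamma$ is correspondingly close to this map in $L^2$, and pass to a uniform bound at the cost of a square root. Comparison with the solution of a Poisson problem follows an idea of [4], and the last step adapts the idea of [3].

*Proof.* **Step 1: a comparison map.** Take $X,Y$ from Proposition 5. Then $V$ and $\omega=DX^TV$ are $W$-small, and $|\rho_1-\rho_0|\le C|DV|$. Solve
$$\Delta\psi=\operatorname{div}\omega+\rho_0-\rho_1\ \text{ in }\mathbb D,\qquad\partial_r\psi=\omega\cdot z\ \text{ on }\partial\mathbb D,\qquad\int\psi=0 .$$
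The energy identity and Lemma 6 give $\|\nabla\psi\|_2\le CW$. The $W^{2,4}$ estimate for the Neumann problem gives $\|\nabla\psi\|_{W^{1,4}}\le CW^{1/2}$.

The field $j=\nabla\psi-\omega$ satisfies (9), and $j$ and $v_t$ are $W$-small. Put $T=T_j$. By (2) and (10),
$$\eta:=\|T-\mathrm{id}\|_\infty\le CW^{2/3}.$$

Let $Z_t=X+tV$. The path $t\mapsto Z_t\circ\Phi_t$ runs from $X$ to $T\circ X$. Its initial velocity is $L=V+DX\,v_0$, and its acceleration is
$$\big[2DV\,v_t+D^2Z_t(v_t,v_t)+DZ_t(\partial_tv_t+Dv_t\,v_t)\big]\circ\Phi_t .$$
Since $|\partial_tv_t|\le C|v_t||DV|$, the $L^2$ norm of the acceleration is at most
$$C\|v_t\|_4\big(\|DV\|_4+\|v_t\|_\infty\|D^2Z_t\|_4+\|Dv_t\|_4\big)\le CW^{5/6}W^{1/2}.$$
Therefore
$$T\circ X-X=L+e,\qquad\|e\|_2\le CW^{4/3},\qquad\|L\|_\infty\le CW^{2/3},\qquad DX^TL=\omega+j=\nabla\psi.\tag{11}$$

**Step 2: $L^2$ comparison.** For $(x,y)\in S\times S'$ put $x'=T^{-1}y$, $z=X^{-1}x$ and $z'=X^{-1}x'$. Under $\Gamma$, both $z$ and $z'$ have law $\rho_0$. Set
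$$A=\|x-x'\|_{L^2(\Gamma)},\qquad\delta=\max_{\operatorname{spt}\Gamma}|y-x|.$$
Then $|x-x'|\le\delta+\eta$ on $\operatorname{spt}\Gamma$. Square the identity $y-x=(Tx'-x')-(x-x')$ and integrate. Optimality gives $\|y-x\|_{L^2(\Gamma)}\le\|T-\mathrm{id}\|_{L^2(\mu)}$, so
$$A^2\le2\int(L+e)(z')\cdot\big(X(z)-X(z')\big)\,d\Gamma.\tag{12}$$

For $u\in W^{2,4}(\mathbb D)$ let $M_u=[\mathcal M(|D^2u|^31_{\mathbb D})]^{1/3}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Then $\|M_u\|_4\le C\|D^2u\|_4$. Morrey's inequality on the convex set $\mathbb D\cap B(z',|z-z'|)$ gives
$$|u(z)-u(z')-Du(z')(z-z')|\le C|z-z'|^2M_u(z').$$
Apply this to $X$ and to $\psi$. By (11),
$$L(z')\cdot\big(X(z)-X(z')\big)=\psi(z)-\psi(z')+O\big(|x-x'|^2w(z')\big),$$
where $w=M_\psi+\|L\|_\infty M_X$ satisfies $\|w\|_4\le CW^{1/2}$.

The term $\psi(z)-\psi(z')$ integrates to zero. Hölder's inequality with exponents $2,4,4$ turns (12) into
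$$A^2\le CW^{4/3}A+CW^{1/2}A^{3/2}(\delta+\eta)^{1/2}.$$
By Young's inequality,
$$A\le C\big(W^{4/3}+W\delta\big).\tag{13}$$

**Step 3: from $L^2$ to $L^\infty$.** Let $N=N(\Lambda)$ be a large integer, chosen below. We may assume $\delta>2N\eta$, since otherwise we are done. Pick $(x_0,y_0)\in\operatorname{spt}\Gamma$ with $|x_0-y_0|=\delta$. Since $|x_0-T^{-1}y_0|\le2\delta$, there are points $p_0=x_0,p_1,\dots,p_N=T^{-1}y_0$ in $S$ with $|p_i-p_{i+1}|\le C\delta/N$.

Suppose that for every $1\le i\le N$ there is $(x_i,y_i)\in\operatorname{spt}\Gamma$ with $|x_i-p_i|\le\delta/N$ and $|x_i-y_i|\le\delta/N$. Put $y_{N+1}=y_0$. The support of $\Gamma$ is cyclically monotone [9], so
$$\delta^2\le\sum_{i=0}^N|x_i-y_i|^2\le\sum_{i=0}^N|x_i-y_{i+1}|^2\le C\delta^2/N,$$
with $C$ independent of $N$. Choosing $N>C$ makes this impossible.

So for some $i$, every $(x,y)\in\operatorname{spt}\Gamma$ with $x\in B(p_i,\delta/N)$ has $|x-y|>\delta/N$, and hence $|x-x'|\ge\delta/(2N)$. These pairs have mass at least $c\delta^2$. Thus $A\ge c\delta^2$. With (13) this gives $\delta^2\le C(W^{4/3}+W\delta)$, and so $\delta\le CW^{2/3}$. ∎

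## 7. Proofs of Theorems A and B

For cubes, the following density statement is known; see Brenier and Gangbo [10]. We include a proof for surfaces.

**Lemma 9.** *The couplings induced by area-preserving diffeomorphisms are weakly dense among all couplings of $\mu,\mu'$.*

*Proof.* Composing with one area-preserving diffeomorphism (§5), we may assume $S=S'$. Fix a coupling $\Gamma$ and $0<\tau<1$. Partition $S$ into finitely many disk-like cells $Q_i$ with null boundaries and diameter at most $\tau$.

For the pairs with $\Gamma(Q_i\times Q_j)>0$, choose two families of smooth closed disks $B_{ij}\subset\operatorname{int}Q_i$ and $B'_{ij}\subset\operatorname{int}Q_j$. Each family is to be pairwise disjoint and to avoid $\partial S$, and both disks are to have area $(1-\tau)\Gamma(Q_i\times Q_j)$. By isotopy extension, some orientation-preserving diffeomorphism $H$ of $S$ takes every $B_{ij}$ onto $B'_{ij}$.

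Let $\omega$ be the area form, and write $H^*\omega-\omega=d\alpha$. By Stokes' theorem, $\alpha$ has integral zero on $\partial S$ and on each $\partial B_{ij}$. After subtracting an exact form, its pullback to these circles vanishes. The vector field defined by $\iota_{v_t}(\omega+t\,d\alpha)=-\alpha$ is then tangent to them.

If $\Phi_1$ is the time-one flow of $v_t$, then $H\circ\Phi_1$ preserves area and takes $B_{ij}$ onto $B'_{ij}$. Its coupling gives each $Q_i\times Q_j$ mass at least $(1-\tau)\Gamma(Q_i\times Q_j)$. Let $\tau\to0$. ∎

In the upper bounds of Theorems A and B, the left-hand sides are uniformly bounded. So we may assume that the parameter on the right is small. We may also move $S$ by the relevant isometry, so that $R=\mathrm{id}$.

**Proof of Theorem A.**

(1) We have $W\le d_P(\mathcal C)$. Apply Proposition 5 and the triangle inequality.

(2) Here $\Gamma$ is $W_2$-optimal, and $W=\mathbf D$ by Lemma 9. Combine Propositions 5 and 8.

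(3) The first assertion follows from Proposition 7. The second is Proposition 5, applied in the position given by an optimal pair. ∎

**Proof of Theorem B.** Constants now have the dependence stated in the theorem. Put $u=\mathcal C-\mathrm{id}$.

(1) Along unit-speed geodesics, the second derivative of $u$ is bounded in terms of $\kappa$ and $M$. Let $\Sigma_r\subset T_xS$ be the sector of small radius $r$ given by the cone condition. On $\Sigma_r$,
$$u(\exp_xv)=u(x)+Du_xv+O(r^2),$$
and $\exp_x$ is injective with Jacobian at least $\frac12$. Scaling and the equivalence of norms on affine functions give
$$r^2|Du_x|\le C\|u(x)+Du_xv\|_{L^2(\Sigma_r)}\le C(\varepsilon+r^3).$$
Take $r=\varepsilon^{1/3}$. Both singular values of $D\mathcal C$ are then $1+O(\varepsilon^{1/3})$. The map $f$ has the same distortion as $\mathcal C$, and (Q) finishes the proof.

(2) By (1), $u$ is $\varepsilon$-small, so $\|u\|_\infty\le C\varepsilon^{2/3}$. Since $W\le\varepsilon$, Proposition 5 gives a bi-Lipschitz conformal $F$ with $\|\mathcal C-F\|_\infty\le C\varepsilon^{2/3}$.

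Under the last hypothesis, $\Psi^{-1}$ is a good chart. So $f_0=\Psi\circ F^{-1}\circ\mathcal C\circ\Psi^{-1}$ is within $C\varepsilon^{2/3}$ of the identity, and in particular preserves orientation. We have $f=m\circ f_0$, where $m$ is the Möbius automorphism sending $f_0(0)$ to $0$ and $f_0(1)$ to $1$. Hence $m$, and therefore $f$, is within $C\varepsilon^{2/3}$ of the identity. ∎

## 8. Sharpness: proof of Theorem C

We take $S=\mathbb D\subset\mathbb C\times\{0\}$, since a fixed rescaling restores unit area. Let $\ell\to0$, and fix a nonzero $\chi_0\ge0$ in $C_c^\infty((0,1))$.

### Theorem B

Let $S'=\mathbb D$ and
$$\mathcal C(z)=z\exp\big(i\ell\chi_0(|z|/\ell)\big).$$
This twist preserves area, is bounded in $C^2$, and is the identity outside $B(0,\ell)$. It satisfies $d_P(\mathcal C)\le C\ell^3$ and $\|\mathcal C-\mathrm{id}\|_\infty\ge c\ell^2$. Its maximal distortion is at least $1+c\ell$, so the distortion exponent $1/3$ is optimal.

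Suppose $m$ is conformal and $\|m-\mathcal C\|_\infty=\tau<1$. Then $|m-z|\le\tau$ on the circle, so $m$ preserves orientation. The maximum principle gives $\|m-\mathrm{id}\|_\infty\le\tau$. Hence $2\tau\ge c\ell^2$, and the exponent $2/3$ is optimal.

Now center the same twist at $1-2\ell$. Let $\Psi=\Psi'$ be the Möbius automorphism that fixes $1$ and sends $1-2\ell$ to $0$. It expands distances on the support of the twist by a factor at least $c/\ell$. So $\|f-\mathrm{id}\|_\infty\ge c\ell$. Thus $1/3$ is optimal for a bound on $f$ that is independent of $\Psi$.

### Theorem A

Put
$$g(z)=\frac{i\ell^4}{(1+\ell-z)^2}.$$
On $\mathbb D$ we have $|g'|\le2\ell$ and $|g''|\le6$. Also $\|g\|_2\le C\ell^3$, $\|g'\|_2\le C\ell^2$ and $\operatorname{Re}g'(0)=0$. So there is $s=1+O(\ell^4)$ such that $F_0=s(z+g)$ maps $\mathbb D$ conformally onto a domain $S'$ of the same area. After rescaling, these surfaces lie in a fixed class $\mathcal S(\Lambda)$. Proposition 7 gives $\mathbf D\le W\le C\ell^3$.

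Let $(R,\Gamma)$ be an optimal pair, with $Rx=Qx+t$. Then $t$ is the centroid of $S'$. Since $\mathbf D$ is small, the matrix $K=\int x(y-t)^Td\Gamma$ has rank two. The ranges of $K$ and $K^T$ therefore both equal the plane $\mathbb C\times\{0\}$. As $Q$ maximizes $\operatorname{tr}(QK)$, the matrix $QK$ is symmetric. So $Q$ preserves the plane.

After applying a symmetry of $\mathbb D$, we may thus assume that $R$ acts on $S$ as a translation. A translation changes the cost of all couplings by the same constant, so $\Gamma$ is $W_2$-optimal. By Brenier's theorem [9], it is induced by a gradient $\nabla\phi$, and $\|\nabla\phi-\mathrm{id}\|_2\le C\ell^3$.

We claim that every conformal $F:\mathbb D\to S'$ satisfies
$$\|F-\nabla\phi\|_\infty\ge c\ell^2,\qquad\|F-\nabla\phi\|_2\ge c\ell^3.\tag{14}$$
We may assume $\|F-\nabla\phi\|_2\le\ell^2$. Writing $F=F_0\circ m$, we get $\|m-\mathrm{id}\|_2\le C\ell^2$. Antiholomorphic functions are $L^2$-orthogonal to $z$, so $m$ is a holomorphic automorphism. Both $m(0)$ and $m'(0)-1$ are $O(\ell^2)$, and hence $\|m-\mathrm{id}\|_{C^1}\le C\ell^2$. At $z_0=1-\ell$ this gives
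$$F'(z_0)=1+i\ell/4+O(\ell^2).$$

Let $\chi(z)=\chi_0(|z-z_0|/\ell)$. The curl of $\nabla\phi$ vanishes, while $\operatorname{curl}F=2\operatorname{Im}F'$ is harmonic. By the mean value property,
$$\Big|\int(F-\nabla\phi)\cdot\nabla^\perp\chi\Big|=2\,|\operatorname{Im}F'(z_0)|\int\chi\ge c\ell^3.$$
Since $\|\nabla\chi\|_1\le C\ell$ and $\|\nabla\chi\|_2\le C$, this proves (14).

As $\mathbf D\le C\ell^3$, the lower bounds in (14) are at least $c\,\mathbf D^{2/3}$ and $c\,\mathbf D$. So both exponents in Theorem A(2) are optimal. Taking $\mathcal C=\nabla\phi$ shows that the exponent in Theorem A(1) is optimal as well. ∎
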